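\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\SL{\mathrm{SL}}
\def\bt{\mathbf t}\def\bh{\mathbf h}\def\by{\mathbf y}
\def\bv{\mathbf v}\def\bw{\mathbf w}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\fa{\mathfrak a}\def\fc{\mathfrak c}
\def\eps{\varepsilon}\def\dd{\,\mathrm d}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}
\title[Logarithm laws on lines and curves]{Logarithm laws on lines and curves in the space of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every planar line not parallel to an axis, we find the exact constant in the logarithm law for the Riemannian distance on $\SL(3,\R)/\SL(3,\Z)$. Chow and Yang conjectured that every Diophantine line has the Kleinbock--Margulis constant. We show that this is false, and that the law holds precisely under a logarithmic condition on the coefficients of the line. We also prove their conjecture on general submanifolds for this space, under an explicit nondegeneracy condition. We obtain it in two stronger forms: the rescaled cusp excursions of a typical orbit converge to a triangle, and their depth obeys an integral test.
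\end{abstract}
\maketitle

\section{Introduction}

\subsection{Logarithm laws on lines}

Sullivan \cite{Sul} discovered that a typical geodesic on a cusped hyperbolic manifold reaches a distance proportional to $\log T$ by time $T$. Kleinbock and Margulis \cite{KM99} extended this to diagonal actions of any rank, and computed the constant. In both results the starting point is typical for Haar measure. In Diophantine approximation one often needs to confine it to a submanifold.

Let $G=\SL(3,\R)$, let $X=G/\SL(3,\Z)$ be the space of unimodular lattices in $\R^3$, and let $\mu$ be its invariant probability measure. Give $G$ the right-invariant metric defined by the form $\mathrm{tr}(YY^{\top})$, and write $d(\Lambda)$ for the distance from $\Lambda\in X$ to $\Z^3$. Then $\mu\{d\ge y\}\asymp e^{-\sqrt6 y}$ for $y\ge0$. Put
\[
\fa=\{\bt\in\R^3:t_1+t_2+t_3=0\},\qquad Q_1=\{\bt\in\fa:t_1,t_2\ge0\},
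\]
and
\[
D(\bt)=\begin{bmatrix}e^{t_1}&&\\&e^{t_2}&\\&&e^{t_3}\end{bmatrix},\qquad
u(\alpha,\beta)=\begin{bmatrix}1&&\alpha\\&1&\beta\\&&1\end{bmatrix}.
\]
We identify a point $(\alpha,\beta)\in\R^2$ with the lattice $u(\alpha,\beta)\Z^3$. Its $Q_1$-orbit encodes Littlewood's problem for $(\alpha,\beta)$.

The law of Kleinbock and Margulis says that
\begin{equation}\label{KMlaw}
\limsup_{\|\bt\|\to\infty}\frac{d(D(\bt)\Lambda)}{\log\|\bt\|}=\frac2{\sqrt6}
\end{equation}
for $\mu$-almost every $\Lambda$. Chow and Yang \cite[\S1.3]{CY} studied the lines
\[
L_{a,b}=\{(\alpha,\beta)\in\R^2:\alpha=a\beta+b\},
\]
with $\bt$ restricted to $Q_1$. Under a condition on $(a,b)$, they placed the limit superior between two positive constants for almost every point of the line. They conjectured that \eqref{KMlaw} holds almost everywhere on $L_{a,b}$ whenever $(a,b)$ is \emph{Diophantine}. This means that
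\[
\delta_q:=\max\{\langle qa\rangle,\langle qb\rangle\}
\]
is bounded below by a constant times a power of $q$, where $\langle\cdot\rangle$ is the distance to the nearest integer.

The answer depends on a finer quantity. Let $\sigma(a,b)\in[-\infty,\infty]$ be the supremum of the real numbers $s$ such that
\[
\delta_q<q^{-2}(\log q)^{-s}
\]
for infinitely many positive integers $q$.

\begin{thm}\label{line}
Let $a\ne0$. For almost every $\Lambda\in L_{a,b}$, we have
\[
\limsup_{\substack{\bt\in Q_1\\ \|\bt\|\to\infty}}\frac{d(D(\bt)\Lambda)}{\log\|\bt\|}=\frac{\max\{2,\sigma(a,b)\}}{\sqrt6}.
\]
In particular, the Kleinbock--Margulis law holds on $L_{a,b}$ if and only if $\sigma(a,b)\le2$.
\end{thm}

By Jarn\'ik's theorem on exact orders of approximation \cite{Jar}, every real number occurs as a value of $\sigma$, and a pair with $\sigma<\infty$ is Diophantine. So the conjecture is false as stated, and every constant in $[2/\sqrt6,\infty]$ occurs. That the law must fail when $\delta_q<q^{-2-\eps}$ infinitely often is already implicit in Kleinbock's work on extremal lines \cite{Kle03}. The lines with $2<\sigma<\infty$ are extremal, and are not detected in that way.

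\subsection{The shape of the excursions}

The cusp of $X$ has two directions. Write $\lambda_1(\Lambda)$ for the length of a shortest non-zero vector of $\Lambda$, and $\Lambda^*$ for the dual lattice. The position of $\Lambda$ in the cusp is recorded by
\[
\bh(\Lambda)=(h_1,h_2)=(-\log\lambda_1(\Lambda),\,-\log\lambda_1(\Lambda^*)).
\]
This point lies within a bounded distance of the cone
\[
\fc=\{\by\in\R^2:y_1\le2y_2,\ y_2\le2y_1\}.
\]
Let $\triangle=\{\by\in\fc:y_1+y_2\le1/2\}$, the triangle with vertices $(0,0)$, $(\frac13,\frac16)$ and $(\frac16,\frac13)$.

Let $\cC\subseteq\fa$ be a closed convex cone of dimension $r\in\{1,2\}$. We consider two assertions about a submanifold of $X$ and the cone $\cC$.

\medskip
\noindent\textbf{Shape law.} For almost every $\Lambda$ on the submanifold, the sets
\[
S_T(\Lambda)=\Bigl\{\frac{\bh(D(\bt)\Lambda)}{\log T}:\bt\in\cC,\ \|\bt\|\le T\Bigr\}
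\]
converge to $r\triangle$ in the Hausdorff metric as $T\to\infty$.

\medskip
\noindent\textbf{Integral test.} Let $\rho:[1,\infty)\to[0,\infty)$ be non-decreasing. Then almost every or almost no $\Lambda$ on the submanifold satisfies $d(D(\bt)\Lambda)\ge\rho(\|\bt\|)$ for an unbounded set of $\bt\in\cC$, according as
\begin{equation}\label{integral}
\int_1^\infty T^{r-1}e^{-\sqrt6\rho(T)}\dd T
\end{equation}
diverges or converges.

\medskip
Either assertion implies the logarithm law along $\cC$, with the Kleinbock--Margulis constant $r/\sqrt6$.

\begin{thm}\label{plane}
Let $\cC=Q_1$.
\begin{enumerate}[(i)]
\item Let $a\ne0$. The shape law holds on $L_{a,b}$ if $\sigma(a,b)\le2$, and the integral test holds if $\sigma(a,b)<2$.
\item Both hold on every connected analytic curve in $\R^2$ that is not contained in a line.
\end{enumerate}
\end{thm}

\subsection{General submanifolds}

Chow and Yang also conjectured that, in any non-compact homogeneous space of a semisimple group, a submanifold satisfying a natural condition obeys the same logarithm law as the ambient space. They left the condition open. We prove this for $X$, with the following condition.

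Let $\cU\subseteq\R^k$ be open and connected. We call an analytic map $g:\cU\to G$ \emph{nondegenerate} if:
\begin{enumerate}[(N1)]
\item for each non-zero $\bv\in\R^3$, no coordinate of $g(x)\bv$ or of $g(x)^{-\top}\bv$ vanishes identically;
\item no off-diagonal entry of the matrix of one-forms $\mathrm dg\cdot g^{-1}$ vanishes identically.
\end{enumerate}

\begin{thm}\label{general}
Let $g$ be nondegenerate. Then the shape law and the integral test hold on $\{g(x)\Z^3:x\in\cU\}$, with respect to Lebesgue measure in $x$, for every closed convex cone $\cC\subseteq\fa$ of positive dimension.
\end{thm}

Here $\cC$ may be the whole of $\fa$, and the submanifold may be a curve. Some condition like (N1) is necessary: if it fails for an integer vector, then every orbit escapes at linear speed in some direction. Both conditions are unchanged when $g$ is multiplied on the right by a constant, so the base point needs no arithmetic hypothesis. The following is an example.

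\begin{cor}\label{rotate}
Fix any $\Lambda_0\in X$, and any axis in $\R^3$ whose direction has three non-zero coordinates. Then almost every rotation of $\Lambda_0$ about this axis satisfies \eqref{KMlaw}.
\end{cor}

\subsection{Earlier work}

The literature on multiplicative approximation treats the two coordinates of $\bh$ separately. For $h_1$ on lines, see \cite{CY}. The convergence theory on manifolds was settled in \cite{BDY,CSTY}, and the divergence theory on planar curves in \cite{DJ}. Separate bounds do not give \eqref{KMlaw}. Even the sharp bounds $h_1,h_2\le\frac23\log\|\bt\|$ allow $d$ to be about $\frac{2\sqrt2}3\log\|\bt\|$. One has to show that a short vector and a short dual vector rarely occur together.

The deep input for this is Yang's effective Ratner theorem \cite{Yang}, which we quote. Our deduction of equidistribution from it follows his treatment of expanding curves, and its extension by Datta and Jana \cite{DJ}. Our second moment argument is adapted from \cite[\S3]{CY}.

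On a line, equidistribution can fail in two ways. It fails near the walls of $Q_1$. It can also fail at times attached to approximations with $\delta_q$ close to $q^{-2}$, a threshold found by Kleinbock, de Saxc\'e, Shah and P.~Yang \cite{KSSY}. We analyse both sets of times directly, and the second is the source of the term $\sigma(a,b)$.

\begin{remark}
We do not prove the general conjecture of Chow and Yang for any space other than $X$. We also leave aside lines parallel to an axis. Condition (N2) excludes curves whose translates can approximate a regular unipotent orbit; for these, the natural input would be \cite{LMWY}.
\end{remark}

\subsection{Organisation}

In \S\ref{sec:equi}, we prove an equidistribution estimate for analytic curves in $X$. In \S\ref{sec:BC}, we pass from this estimate to cusp excursions, and prove Theorem \ref{general} and Corollary \ref{rotate}. In \S\ref{sec:lines}, we prove Theorems \ref{line} and \ref{plane}.

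\section{Effective equidistribution}\label{sec:equi}

\subsection{The geometry of the cusp}

We recall some reduction theory; see \cite{Bor} and \cite[\S\S5--6]{KM99}. Every $\Lambda\in X$ has the form $kD(\boldsymbol\ell)n\Z^3$, where $k$ is a rotation, $n$ is a bounded upper unipotent matrix, and
\[
\ell_1\le\ell_2+O(1),\qquad \ell_2\le\ell_3+O(1).
\]
This Siegel set covers $X$ with bounded multiplicity, and Haar measure on it is proportional to $e^{2(\ell_1-\ell_3)}\dd k\dd\boldsymbol\ell\dd n$. Moreover,
\[
h_1=-\ell_1+O(1),\qquad h_2=\ell_3+O(1),\qquad d(\Lambda)=\|\boldsymbol\ell\|+O(1).
\]
Hence $d=\sqrt{2(h_1^2-h_1h_2+h_2^2)}+O(1)$. As $\bh$ lies within $O(1)$ of $\fc$, it follows that
\begin{equation}\label{dist}
\frac3{\sqrt6}h_2-O(1)\le d\le\frac2{\sqrt6}(h_1+h_2)+O(1).
\end{equation}
Integrating over the Siegel set gives, for a large constant $C_0$ and all $y\ge0$ and $\by\in\fc$,
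\begin{align}
\mu\{h_1+h_2\ge y\}&\ll(1+y)e^{-2y},\label{tail}\\
\mu\{\|\bh-\by\|\le C_0\}&\gg e^{-2(y_1+y_2)},\label{cell}\\
\mu\{y\le d\le y+C_0\}&\asymp\mu\{d\ge y\}\asymp e^{-\sqrt6y}.\label{dtail}
\end{align}

Fix a large integer $m$. For $F\in C_c^\infty(X)$, write $\mu(F)=\int F\dd\mu$ and
\[
\cS(F)=\sum_{\mathrm{ord}(\mathcal D)\le m}\ \sup_{\Lambda\in X}\lambda_1(\Lambda)^{-m}|\mathcal DF(\Lambda)|,
\]
where $\mathcal D$ runs over monomials in a basis of the Lie algebra. This norm dominates the supremum and Lipschitz norms.

\subsection{Two quoted theorems}

Let $E_{ij}$ denote the matrix units. The first result is \cite[Theorem 1.2]{Yang}.

\begin{thm}[Yang]\label{Yang}
There is $\eta_0>0$ such that, for all sufficiently large $R$ and all $\Lambda\in X$, one of the following holds.
\begin{enumerate}
\item For every $F\in C_c^\infty(X)$,
\[
\int_{-1/2}^{1/2}F(\exp(se^RE_{23})\Lambda)\dd s=\mu(F)+O(e^{-\eta_0R}\cS(F)).
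\]
\item For some $\ell$ with $0.99R\le|\ell|\le1.01R$, the lattice $B_\ell\Lambda$ or its dual has a non-zero vector shorter than $e^{-|\ell|/4}$, where
\[
B_\ell=\mathrm{diag}(e^{\ell/3},e^{-R/2-\ell/6},e^{R/2-\ell/6}).
\]
\end{enumerate}
\end{thm}

Yang states this with $1/3$ in place of $1/4$. Our weaker form also follows from the slightly amended version in \cite[Proposition 1]{DJ}, where the norm is made explicit. Since $h_2\le2h_1+O(1)$, the second alternative implies that
\begin{equation}\label{alt}
\lambda_1(B_\ell\Lambda)\ll e^{-R/10}\quad\text{for some integer }|\ell|\le1.02R.
\end{equation}
For these $\ell$, we have $\|B_\ell^{\pm1}\|\le e^R$.

Next, let $g$ be an analytic curve in $G$. A function $\phi$ is \emph{$(C,\alpha)$-good} on an interval if
\[
|\{x\in J:|\phi(x)|\le\eps\sup\nolimits_J|\phi|\}|\le C\eps^\alpha|J|
\]
for all subintervals $J$ and all $\eps>0$. Call a compact interval $I$ \emph{admissible} if, for some $C$ and $\alpha$, all non-zero linear combinations of the entries of $g$ and $g^{-1}$ are $(C,\alpha)$-good on the concentric dilate $27I$. Every point has an admissible neighbourhood, by \cite[Proposition 3.4]{KM98}.

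From now on $I$ is admissible, and implied constants may depend on $g$ and $I$. For such a combination $\phi$ and any interval $J\subseteq I$, the definition gives
\begin{equation}\label{remez}
\sup\nolimits_J|\phi|\gg|J|^{1/\alpha}\sup\nolimits_I|\phi|.
\end{equation}
We use quantitative non-divergence \cite{KM98} in the following form, which is a special case of \cite[Theorem 2.2]{Kle08}.

\begin{thm}[Kleinbock--Margulis, Kleinbock]\label{QND}
Let $J\subseteq I$ be an interval, let $M\in G$, and let $0<\varrho\le1$. Suppose that
\[
\sup\nolimits_J\|Mg(x)\bw\|\ge\varrho,\qquad\sup\nolimits_J\|(Mg(x))^{-\top}\bw\|\ge\varrho^2
\]
for all non-zero $\bw\in\Z^3$. Then, uniformly in $J$, $M$, $\varrho$ and $\eps>0$,
\[
|\{x\in J:\lambda_1(Mg(x)\Z^3)<\eps\varrho\}|\ll\eps^\alpha|J|.
\]
\end{thm}

\subsection{Translates of a curve}

Put $\xi=g'g^{-1}$ and $\Lambda_\bt(x)=D(\bt)g(x)\Z^3$. Define $\tau(\bt)$ by
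\[
e^{\tau(\bt)}=\min_{\bw\in\Z^3\setminus\{0\}}\min\Bigl\{\sup_I\|D(\bt)g(x)\bw\|,\ \sup_I\|(D(\bt)g(x))^{-\top}\bw\|\Bigr\}.
\]
Thus $\tau(\bt)$ is large when no lattice vector, and no dual vector, stays short along the whole curve.

\begin{prop}\label{equi}
There is $\eta>0$ with the following property. Let $\bt\in\fa$ be non-zero. Suppose that $\xi_{ij}$ has no zero on $I$, for some $i,j$ such that $t_i$ is maximal and $t_j$ is minimal. Then for every interval $I'\subseteq I$ and every $F\in C_c^\infty(X)$,
\[
\int_{I'}F(\Lambda_\bt(x))\dd x=|I'|\mu(F)+O(e^{-\eta\tau(\bt)}\cS(F)).
\]
\end{prop}

\begin{proof}
We may assume that $\tau=\tau(\bt)$ is large. Put $R=\vartheta\tau$, where $\vartheta\in(0,1/20)$ is a constant with $(1+6/\alpha)\vartheta<1/2$. To simplify the notation, suppose that $t_1\ge t_2\ge t_3$ and $(i,j)=(1,3)$. Put
\[
L=e^{t_1-t_3},\qquad N(x)=L^{-1}D(\bt)\xi(x)D(\bt)^{-1}.
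\]
As $\tau\le\log L+O(1)$, we have $L\gg e^{20R}$. The matrices $N$ and $N'$ are bounded near $I$, and $|N_{13}|\gg1$ on $I$.

If $t_2-t_3\ge t_1-t_2$, then all entries of $N$ except $N_{13}$ and $N_{23}$ are $O(L^{-1/2})$. Otherwise the same holds for all entries except $N_{12}$ and $N_{13}$. In both cases $N(x)$ is within $O(L^{-1/2})$ of a matrix of square zero.

Divide $I$ into intervals $J$ with $|J|\asymp e^{-6R}$. For each $J$, we obtain a matrix $N_J$ with $N_J^2=0$ and $\|N_J\|\asymp1$, such that $N=N_J+O(e^{-6R})$ on the $e^{-6R}$-neighbourhood of $J$. We may write $N_J=c_JE_{23}c_J^{-1}$, with $c_J$ in a fixed compact subset of $G$.

Let $x\in J$, and for $|s|\le e^R$ put
\[
k(s)=\exp(-sN_J)D(\bt)g(x+s/L)g(x)^{-1}D(\bt)^{-1}.
\]
Then $k(0)$ is the identity $\mathrm I$, and
\[
k'(s)=\exp(-sN_J)\bigl(N(x+s/L)-N_J\bigr)\exp(sN_J)\,k(s).
\]
The coefficient of $k(s)$ here is $O(e^{-4R})$, so $k(s)=\mathrm I+O(e^{-3R})$ by Gr\"onwall's inequality. Conjugating by $\exp(sN_J)$, we find that
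\begin{equation}\label{linearise}
\Lambda_\bt(x+s/L)=(\mathrm I+O(e^{-R}))\,c_J\exp(sE_{23})\,c_J^{-1}\Lambda_\bt(x).
\end{equation}

Call $x\in J$ \emph{bad} if the first alternative of Theorem \ref{Yang} fails for $c_J^{-1}\Lambda_\bt(x)$. For an integer $|\ell|\le1.02R$, put $M=B_\ell c_J^{-1}D(\bt)$. By \eqref{remez}, both suprema in Theorem \ref{QND} are
\[
\gg e^{-R}e^{-6R/\alpha}e^{\tau}\ge e^{\tau/2},
\]
so that theorem applies with $\varrho=1$. By \eqref{alt}, the bad points of $I$ therefore lie in a set of measure $O(Re^{-\alpha R/10})$.

If $x$ is not bad, then \eqref{linearise} and Theorem \ref{Yang}, applied to $F(c_J\,\cdot)$, give
\[
\int_{-1/2}^{1/2}F(\Lambda_\bt(x+se^R/L))\dd s=\mu(F)+O\bigl((e^{-R}+e^{-\eta_0R})\cS(F)\bigr).
\]
We now integrate over $x\in I'$. The integral of the left side differs from $\int_{I'}F(\Lambda_\bt(x))\dd x$ by $O(e^RL^{-1}\sup|F|)$, and the proposition follows.
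\end{proof}

\section{From equidistribution to cusp excursions}\label{sec:BC}

\subsection{Overview}

Throughout this section, $\cC$ is a closed convex cone of dimension $r$, and we make two assumptions.
\begin{enumerate}[(A1)]
\item The hypothesis of Proposition \ref{equi} holds for all non-zero $\bt\in\cC$.
\item There are $c>0$ and a unit vector $\bt_0$ in the relative interior of $\cC$ such that $\tau(\bt)\ge c\|\bt\|$ for all large $\bt\in\cC$ whose direction is close enough to $\bt_0$.
\end{enumerate}
The upper bounds come from a first moment, at all times where $\tau$ exceeds a large multiple of $\log\|\bt\|$. The lower bounds come from a second moment on a small block of times near the ray through $\bt_0$.

Fix a lattice in the span of $\cC$. Every $\bt\in\cC$ is within $O(1)$ of a lattice point in $\cC$, and moving $\bt$ by $O(1)$ changes $\bh$ and $d$ by $O(1)$. It is therefore enough to consider lattice points. Let $T$ run over large powers of $2$, and let $\cA_T$ be the set of lattice points $\bt\in\cC$ with $T/2<\|\bt\|\le T$. Then $\#\cA_T\ll T^r$.

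Fix a smooth probability density $\theta$ on $G$, supported so close to the identity that the elements of its support change $h_1$, $h_2$ and $d$ by at most $1$. For a Borel set $E\subseteq\{d\le10\log T\}$, put $F_E=\theta*1_E$. Then $0\le F_E\le1$ and $\mu(F_E)=\mu(E)$. The derivatives of $F_E$ of order at most $m$ are $O(1)$, and by Young's inequality their squared $L^2$ norms are $O(\mu(E))$. In particular, $\cS(F_E)\ll T^{10m}$.

Put $K=(10m+10)/\eta$, and call $\bt\in\cA_T$ \emph{regular} if $\tau(\bt)\ge K\log T$. For regular $\bt$, Proposition \ref{equi} gives
\begin{equation}\label{first}
\int_IF_E(\Lambda_\bt(x))\dd x=|I|\mu(E)+O(T^{-10}).
\end{equation}

\subsection{Upper bounds}

\begin{lemma}\label{upper}
Let $\eps>0$ and $C_1>0$. For almost every $x\in I$, the following hold at $\Lambda_\bt(x)$, for all large $T$ and all regular $\bt\in\cA_T$.
\begin{enumerate}[(i)]
\item We have $h_1+h_2\le(r/2+\eps)\log T$.
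\item If \eqref{integral} converges, then $d\le\rho(T/4)-C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $\eps<1$. Put $y=(r/2+\eps)\log T$ and $E=\{h_1+h_2\le y-2\}$. The function $F_E$ vanishes where $h_1+h_2>y$. By \eqref{first} and \eqref{tail}, the set of $x$ violating (i) at a given regular $\bt$ has measure at most
\[
\int_I\bigl(1-F_E(\Lambda_\bt(x))\bigr)\dd x\ll T^{-r-2\eps}\log T.
\]
This is summable over $\bt$ and $T$, so the Borel--Cantelli lemma applies.

For (ii), we may replace $\rho(T)$ by $\min\{\rho(T),2\log T\}$, since \eqref{integral} then still converges. The same argument with $E=\{d\le\rho(T/4)-C_1-1\}$ and \eqref{dtail} bounds the exceptional measure by $O(e^{-\sqrt6\rho(T/4)}+T^{-10})$. As $\rho$ is monotonic, the sum of $T^re^{-\sqrt6\rho(T/4)}$ over powers of $2$ converges.
\end{proof}

\subsection{Lower bounds}

Let $\eps_0>0$ be a small constant, and let $\cB_T$ be the set of lattice points within $\eps_0T$ of $\frac34T\bt_0$. Then $\cB_T\subseteq\cA_T$ and $\#\cB_T\gg T^r$. By (A2), we have $\tau\ge cT/2$ on $\cB_T$. Given Borel sets $E_T\subseteq\{d\le10\log T\}$, put
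\[
Z_T(x)=\sum_{\bt\in\cB_T}F_{E_T}(\Lambda_\bt(x)),\qquad M_T=\mu(E_T)\,\#\cB_T.
\]

\begin{lemma}\label{variance}
If $\eps_0$ is small enough, then there are $c'>0$ and $A>1$ such that
\begin{align}
\int_I(Z_T-M_T)^2\dd x&\ll M_T+e^{-c'T},\label{var}\\
\int_I(Z_T-M_T)(Z_{T'}-M_{T'})\dd x&\ll e^{-c'T'}\qquad(T'\ge AT).\label{cov}
\end{align}
\end{lemma}

\begin{proof}
Write $F=F_{E_T}$. For $\bt,\bt'\in\cB_T$, we have
\[
F(\Lambda_\bt(x))F(\Lambda_{\bt'}(x))=\Phi(\Lambda_\bt(x)),\qquad\Phi(\Lambda)=F(\Lambda)F(D(\bt'-\bt)\Lambda),
\]
and $\cS(\Phi)\ll T^{10m}e^{4m\eps_0T}$. Apply Proposition \ref{equi} to $\Phi$ and to $F$. If $\eps_0$ is small, this shows that
\begin{multline*}
\int_I\bigl(F(\Lambda_\bt(x))-\mu(F)\bigr)\bigl(F(\Lambda_{\bt'}(x))-\mu(F)\bigr)\dd x\\
=|I|\bigl(\mu(\Phi)-\mu(F)^2\bigr)+O(e^{-\eta cT/4}).
\end{multline*}
By exponential mixing \cite[Corollary 3.5]{KM99} and the $L^2$ bounds for the derivatives of $F$, there is $\eta_1>0$ such that
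\[
\mu(\Phi)-\mu(F)^2\ll e^{-\eta_1\|\bt-\bt'\|}\mu(E_T).
\]
Summing over $\bt$ and $\bt'$ gives \eqref{var}.

For \eqref{cov}, note that $Z_T-M_T$ and its derivative are $O(e^{3T})$. By Proposition \ref{equi}, the integral of $Z_{T'}-M_{T'}$ over any subinterval of $I$ is $O(e^{-\eta cT'/4})$. Integration by parts now gives \eqref{cov}, if $A$ is large.
\end{proof}

\begin{lemma}\label{lower}
The following hold for almost every $x\in I$, where $\Lambda=g(x)\Z^3$.
\begin{enumerate}[(i)]
\item For each $\by\in r\triangle$, the distance from $\by$ to $S_T(\Lambda)$ tends to zero.
\item If \eqref{integral} diverges, then $d(D(\bt)\Lambda)\ge\rho(\|\bt\|)$ for an unbounded set of $\bt\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to treat a countable dense set of $\by\in r\triangle$ with $\gamma:=r-2(y_1+y_2)>0$. Take
\[
E_T=\{\|\bh-\by\log T\|\le C_0\}.
\]
Then $M_T\gg T^\gamma$ by \eqref{cell}, so \eqref{var} and Chebyshev's inequality give $|\{Z_T=0\}|\ll T^{-\gamma}$. Hence, for almost every $x$, we have $Z_T(x)>0$ for all large powers of two $T$. This proves (i) along powers of $2$, and the general case follows since $\log2T\sim\log T$.

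For (ii), the sum of $T^re^{-\sqrt6\rho(T)}$ over powers of $2$ diverges. It still diverges after we discard the terms with $\rho(T)>2\log T$. We may then pass to a subsequence, with successive ratios at least $A$, along which it diverges. Take
\[
E_T=\{\rho(T)+1\le d\le\rho(T)+1+C_0\}.
\]
By \eqref{dtail}, we have $\sum M_T=\infty$ along the subsequence. By Lemma \ref{variance}, the partial sums satisfy
\[
\int_I\Bigl(\sum Z_T-\sum M_T\Bigr)^2\dd x\ll1+\sum M_T.
\]
Chebyshev's inequality shows that $\sum Z_T=\infty$ almost everywhere. Finally, if $Z_T(x)>0$, then $d(\Lambda_\bt(x))\ge\rho(T)\ge\rho(\|\bt\|)$ for some $\bt\in\cB_T$.
\end{proof}

\subsection{Nondegenerate submanifolds}

\begin{proof}[Proof of Theorem \ref{general}]
Suppose first that $g$ is a curve. By (N2), every point outside a discrete set has an admissible neighbourhood $I$ on which no off-diagonal entry of $\xi$ vanishes. So (A1) holds.

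By (N1) and analyticity, the map $\bv\mapsto\sup_I|(g(x)\bv)_i|$ is a norm on $\R^3$ for each $i$, and likewise for $g^{-\top}$. Therefore
\[
\tau(\bt)\ge\min\{\max_it_i,\ \max_i(-t_i)\}-O(1)\ge\|\bt\|/3-O(1).
\]
Thus (A2) holds, and every $\bt\in\cA_T$ is regular when $T$ is large. The shape law follows from Lemmas \ref{upper}(i) and \ref{lower}(i), since $\bh$ lies within $O(1)$ of $\fc$. The integral test follows from Lemmas \ref{upper}(ii) and \ref{lower}(ii), with $C_1$ large enough to absorb the passage to lattice points.

In general, let $x_0\in\cU$, and take a ball in $\cU$ centred at $x_0$. Condition (N1) says that the three entries in any row of $g$ or $g^{-\top}$ are linearly independent functions. By analyticity, this is witnessed by finitely many points of the ball. Similarly, (N2) is witnessed by finitely many tangent vectors there.

Choose a smooth path in the ball that passes through $x_0$ and through these points and tangent vectors. The witnessing conditions are open in the $C^1$ topology. So there is a polynomial path $\gamma$ through $x_0$ such that $s\mapsto g(\gamma(s)+z)$ is nondegenerate for all small $z\in\R^k$. The case of curves and Fubini's theorem now show that the exceptional set is null near $x_0$.
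\end{proof}

\begin{proof}[Proof of Corollary \ref{rotate}]
Take $g(x)=\exp(xY)g_0$, where $\Lambda_0=g_0\Z^3$ and $Y$ is a skew-symmetric generator of the rotations. Up to sign and scaling, the off-diagonal entries of $\xi=Y$ are the coordinates of the axis, so (N2) holds. No standard basis vector is parallel or perpendicular to the axis, so the rotations of each one span $\R^3$. This gives (N1), and Theorem \ref{general} applies with $\cC=\fa$.
\end{proof}

\section{Lines and curves in the plane}\label{sec:lines}

In this section, we prove Theorems \ref{line} and \ref{plane}. We begin with the excursions that are shared by all points of a line.

\subsection{Forced excursions}

The dual of $D(\bt)u(\alpha,\beta)\Z^3$ consists of the vectors
\begin{equation}\label{dual}
\bigl(e^{-t_1}w_1,\ e^{-t_2}w_2,\ e^{t_1+t_2}(w_3-w_1\alpha-w_2\beta)\bigr),\qquad\bw\in\Z^3.
\end{equation}

\begin{lemma}\label{forced}
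At every point of $L_{a,b}$, the limit superior in Theorem \ref{line} is at least $\sigma(a,b)/\sqrt6$.
\end{lemma}

\begin{proof}
We may assume that $\sigma(a,b)>0$. Let $0<s<\sigma(a,b)$, and let $q$ be a large integer with $\delta_q<q^{-2}(\log q)^{-s}$. Take $w_1=q$, and choose $w_2,w_3$ so that $|qa+w_2|\le\delta_q$ and $|qb-w_3|\le\delta_q$. At a fixed point of the line, we then have $w_3-w_1\alpha-w_2\beta\ll\delta_q$.

Put $t_1=t_2=\log q+\frac s3\log\log q$. The vector \eqref{dual} has length $O((\log q)^{-s/3})$, so $h_2\ge\frac s3\log\|\bt\|-O(1)$. Now apply \eqref{dist}, and let $s\to\sigma(a,b)$.
\end{proof}

This proves Theorem \ref{line} when $\sigma(a,b)=\infty$. Henceforth, any line under consideration has $\sigma(a,b)<\infty$. We fix $\sigma'>\max\{\sigma(a,b),0\}$, so that
\begin{equation}\label{dioph}
\delta_q\gg q^{-2}(\log2q)^{-\sigma'}\qquad(q\ge1).
\end{equation}

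\subsection{Reduction to irregular times}

Interchanging the first two coordinates preserves $\bh$ and $d$, and swaps the two halves of $Q_1$. It replaces $L_{a,b}$ by $L_{1/a,-b/a}$. It leaves $\sigma$ unchanged, since the two pairs correspond to the projective points $(1:a:b)$ and $(a:1:-b)$. We may therefore work in the cone
\[
\cC=\{\bt\in\fa:0\le t_1\le t_2\},\qquad r=2,
\]
using the lattice of points with $t_1,t_2\in\Z$. Note that $t_2\asymp T$ for $\bt\in\cA_T$.

After removing a discrete set and localising, we may take $g(x)=u(f(x),x)$ on an admissible interval $I$. Either $f(x)=ax+b$, or $f$ is analytic and $f''$ has no zero on $2I$. We call these the \emph{linear} and \emph{curved} cases. As $\xi=f'E_{13}+E_{23}$, assumption (A1) holds.

Let $\bw\in\Z^3$ be non-zero. Considering the cases $w_3=0$ and $w_3\ne0$ separately, we see that
\begin{equation}\label{primal}
\sup\nolimits_I\|D(\bt)g(x)\bw\|\gg e^{t_1}.
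\end{equation}
Write $W(\bw)$ for the supremum over $I$ of the length of the dual vector \eqref{dual}. In the curved case, the functions $1,x,f(x)$ are linearly independent, so
\begin{equation}\label{curved}
W(\bw)\gg e^{t_1+t_2}.
\end{equation}
In the linear case, we have
\begin{equation}\label{W}
W(\bw)\gg\max\{e^{-t_1}|w_1|,\ e^{t_1+t_2}\delta(\bw)\},
\end{equation}
where $\delta(\bw)=\max\{|w_1a+w_2|,|w_1b-w_3|\}$.

In the linear case we claim that, for $\bt\in\cA_T$,
\begin{equation}\label{Wlow}
W(\bw)\gg e^{(t_2-t_1)/3}T^{-\sigma'/3}.
\end{equation}
Put $q=|w_1|$. If $q=0$ then $\delta(\bw)\ge1$, and if $q>e^{2T}$ then $e^{-t_1}q\ge e^T$. The claim is clear in both cases. Otherwise $\delta(\bw)\ge\delta_q$, so \eqref{W} and \eqref{dioph} give
\[
W(\bw)^3\gg(e^{-t_1}q)^2e^{t_1+t_2}\delta_q\gg e^{t_2-t_1}T^{-\sigma'}.
\]

By \eqref{primal}, \eqref{curved} and \eqref{Wlow}, assumption (A2) holds in both cases, with $\bt_0$ proportional to $(1,2,-3)$. So Lemmas \ref{upper} and \ref{lower} apply, and only the times that are not regular remain. We call $\bt\in\cA_T$ a \emph{wall time} if $t_1\le(K+1)\log T$. We call it a \emph{resonant time} if it is neither regular nor a wall time.

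\subsection{Wall times}

There is no equidistribution at these times. However, there are only $O(T\log T)$ of them, so it is enough to bound $h_1$ and $h_2$ separately. We need a standard count of rational points.

\begin{lemma}\label{count}
For $M\ge1$ and $\delta>0$, the number of integer pairs $(q,p)$ with
\[
M\le q<2M,\qquad p/q\in2I,\qquad\langle qf(p/q)\rangle\le\delta
\]
is $O(\delta M^2+\delta^{-3}M^{3/2})$.
\end{lemma}

\begin{proof}
We may assume that $\delta<1/4$. Majorising by a Fej\'er kernel, we bound the count by a constant times
\[
\delta\sum_{0\le k\le1/\delta}|\Sigma_k|,\qquad\Sigma_k=\sum_{M\le q<2M}\ \sum_{p/q\in2I}e^{2\pi ikqf(p/q)}.
\]
We have $\Sigma_0\ll M^2$. Let $k\ge1$. In the curved case, the phase has second derivative of order $k/M$ in $p$, so van der Corput's inequality \cite[Theorem 2.2]{GK} gives $\Sigma_k\ll k^{1/2}M^{3/2}$. In the linear case, we sum a geometric progression in $p$ or in $q$, and find that $\Sigma_k\ll M/\delta_k\ll k^3M$ by \eqref{dioph}. Summing over $k$ completes the proof.
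\end{proof}

\begin{lemma}\label{wall}
Let $\eps>0$. For almost every $x\in I$, all large $T$ and all wall times $\bt\in\cA_T$, the lattice $\Lambda_\bt(x)$ satisfies
\[
h_1+h_2\le(5/6+\eps)\log T.
\]
\end{lemma}

\begin{proof}
We shall show that, for wall times $\bt$ and $1\le y\le\log T$,
\begin{equation}\label{walltails}
|\{x\in I:h_1\ge y\}|\ll e^{-3y},\qquad|\{x\in I:h_2\ge y\}|\ll e^{-2y}.
\end{equation}
As there are $O(T\log T)$ wall times, the Borel--Cantelli lemma then gives $h_1\le(\frac13+\frac\eps2)\log T$ and $h_2\le(\frac12+\frac\eps2)\log T$, which proves the lemma.

Suppose that $h_1\ge y$. A lattice vector with third coordinate zero has length at least $1$. So there are integers $p$ and $q$ with
\[
1\le q\le e^{t_1+t_2-y},\qquad|qx-p|\le e^{-t_2-y},\qquad\langle qf(x)\rangle\le e^{-t_1-y}.
\]
Since $t_1\le t_2$, it follows that $\langle qf(p/q)\rangle\ll e^{-t_1-y}$. Also $p/q\in2I$. Each pair $(q,p)$ accounts for a set of $x$ of measure $O(e^{-t_2-y}/q)$. By Lemma \ref{count}, the pairs with $M\le q<2M$ contribute
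\[
\ll e^{-t_1-t_2-2y}M+T^{O(1)}e^{-t_2}M^{1/2}.
\]
Summing over dyadic $M\le e^{t_1+t_2-y}$ gives $O(e^{-3y}+T^{O(1)}e^{-t_2/2})$. As $t_2\asymp T$, this proves the first estimate in \eqref{walltails}.

Suppose now that $h_2\ge y$. By \eqref{dual}, there is $\bw\in\Z^3$ with $(w_1,w_2)\ne(0,0)$ and
\[
|w_1|\le e^{t_1-y},\qquad|w_2|\le e^{t_2-y},\qquad|w_3-w_1f(x)-w_2x|\le\zeta,
\]
where $\zeta=e^{-t_1-t_2-y}$. Put $C_2=1+2\sup_I|f'|$.

If $|w_2|\ge C_2|w_1|$, then $w_1f(x)+w_2x$ has derivative of order $|w_2|\ge1$. So it is within $\zeta$ of an integer on a set of measure $O(\zeta)$. All such pairs $(w_1,w_2)$ together contribute
\[
\ll(e^{t_1-y}+1)e^{t_2-y}\zeta\ll e^{-2y}.
\]

The remaining vectors $\bw$ have $w_1\ne0$ and $\|\bw\|\le T^{O(1)}$. For each of them, the function $w_3-w_1f(x)-w_2x$ is $(C,\alpha)$-good. Its supremum in absolute value over $I$ is at least $T^{-O(1)}$, by linear independence in the curved case and by \eqref{dioph} in the linear case. These vectors therefore contribute $O(T^{O(1)}\zeta^\alpha)$, which is exponentially small in $T$. This proves the second estimate.
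\end{proof}

\subsection{Resonant times}

By \eqref{primal} and \eqref{curved}, there are no resonant times in the curved case once $T$ is large. In the linear case there are very few.

\begin{lemma}\label{few}
The set $\cA_T$ contains $O((\log T)^2)$ resonant times.
\end{lemma}

\begin{proof}
Let $\bt$ be resonant. By \eqref{primal}, there is a primitive $\bw\in\Z^3$ with $W(\bw)<T^K$. By \eqref{W}, the integer $q=|w_1|$ is positive, and
\[
q\ll e^{t_1}T^K,\qquad\delta(\bw)\ll e^{-t_1-t_2}T^K.
\]
From \eqref{Wlow}, we have $t_2-t_1=O(\log T)$. Comparing the bound for $\delta(\bw)$ with \eqref{dioph} gives $q\ge e^{t_1}T^{-O(1)}$. Thus
\begin{equation}\label{res}
t_1,t_2=\log q+O(\log T),\qquad\delta(\bw)\le q^{-2}T^{O(1)},\qquad\log q\asymp T.
\end{equation}
In particular, each $\bw$ accounts for $O((\log T)^2)$ times.

Suppose that $\bw$ and $\bw'$ both arise, that they are not proportional, and that $q\le q'$. We have $\bw=w_1(1,-a,b)+O(\delta(\bw))$, and similarly for $\bw'$. Their cross product is a non-zero integer vector, so
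\[
1\ll q'\delta(\bw)+q\delta(\bw')\le q'q^{-2}T^{O(1)}.
\]
Hence $q'\ge q^{3/2}$ when $T$ is large. Since $\log q\asymp T$ for all these vectors, only $O(1)$ of them arise.
\end{proof}

\begin{lemma}\label{resonant}
Let $\eps>0$. For almost every $x\in I$, all large $T$ and all resonant times $\bt\in\cA_T$, the lattice $\Lambda_\bt(x)$ satisfies
\[
h_1+h_2\le(\sigma'/2+\eps)\log T.
\]
\end{lemma}

\begin{proof}
By \eqref{primal} and \eqref{Wlow}, Theorem \ref{QND} applies with $J=I$, $M=D(\bt)$ and some $\varrho\asymp T^{-\sigma'/6}$. Outside a set of measure $O(T^{-\alpha\eps/4})$, we therefore have
\[
h_1\le(\sigma'/6+\eps/4)\log T+O(1).
\]
By Lemma \ref{few}, these measures are summable over all resonant times and all $T$. The Borel--Cantelli lemma and the inequality $h_2\le2h_1+O(1)$ finish the proof.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{line}]
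We may assume that $\sigma=\sigma(a,b)$ is finite. Combine Lemmas \ref{upper}(i), \ref{wall} and \ref{resonant}, and let $\sigma'$ decrease to $\max\{\sigma,0\}$ along a sequence. At almost every point of the line, we obtain
\begin{equation}\label{final}
\limsup_{\substack{\bt\in Q_1\\ \|\bt\|\to\infty}}\frac{h_1+h_2}{\log\|\bt\|}\le\frac{\max\{2,\sigma\}}2.
\end{equation}
By \eqref{dist}, this gives the required upper bound. Lemma \ref{lower}(i) with $\by=(\frac13,\frac23)$, together with \eqref{dist}, gives the lower bound $2/\sqrt6$. Lemma \ref{forced} gives the lower bound $\sigma/\sqrt6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
For a line with $\sigma\le2$, the right side of \eqref{final} equals $1$. The same bound holds in the curved case, by Lemmas \ref{upper}(i) and \ref{wall}. So, almost surely, the set $S_T$ eventually lies in any given neighbourhood of $2\triangle$. With Lemma \ref{lower}(i), this proves the shape law.

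The divergence half of the integral test is Lemma \ref{lower}(ii). Suppose that \eqref{integral} converges. As $\rho$ is monotonic, we have $T^2e^{-\sqrt6\rho(T)}\to0$, so $\rho(T)\ge\frac2{\sqrt6}\log T$ for all large $T$. In the linear case, we now have $\sigma<2$, and we choose $\sigma'<2$.

By Lemmas \ref{wall} and \ref{resonant} and by \eqref{dist}, there is a constant $\kappa<2/\sqrt6$ such that, almost surely, $d\le\kappa\log T$ at all wall times and resonant times in $\cA_T$ when $T$ is large. For any fixed $C_1$, this is eventually less than $\rho(T/4)-C_1$. Lemma \ref{upper}(ii) gives the same bound at the regular times. Taking $C_1$ large, we conclude that $d(D(\bt)\Lambda)<\rho(\|\bt\|)$ for all large $\bt\in Q_1$.
\end{proof}

\end{document}
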